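\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\hT}{\widehat{T}}

\begin{document}

\title[Marginal likelihood of tree models]{An elementary derivation of the
asymptotic marginal likelihood for general Markov models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zwiernik gave a BIC-type expansion of the marginal likelihood for binary
Bayesian networks on rooted trivalent trees with hidden inner nodes. We derive
it from a direct volume estimate, without resolution of singularities, tree
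cumulants or Newton polyhedra. The argument also determines the coefficient of
$\log\log N$, which is always $0$, $1$, $2$ or $4$. For certain distributions
on the boundary of the model the original formula is incorrect, and we compute
the missing term.
\end{abstract}

\maketitle

\section{Introduction}

Bayesian comparison of models rests on the \emph{marginal likelihood}. For a
discrete model $p(\theta)$, $\theta\in\Theta$, a prior density $\varphi$, and a
sample of size $N$ with proportions $\hat p$, it equals
\[
Z(N)=\int_\Theta\prod_\alpha p_\alpha(\theta)^{N\hat p_\alpha}\,
\varphi(\theta)\,d\theta .
\]
In a regular model $\log Z(N)=\hat\ell_N-\frac12\dim\Theta\,\log N+O(1)$, where
$\hat\ell_N$ is the maximum of the log-likelihood \cite{Sch}. Hidden variables
can change the coefficient of $\log N$ and add a multiple of $\log\log N$
\cite{Wat}. Rusakov and Geiger \cite{RG} worked out the expansion for naive
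Bayes models, and Zwiernik \cite{Zw} extended it to trees. This paper gives a
short, self-contained proof of Zwiernik's expansion.

Let $T=(V,E)$ be a tree with root $r$ and leaves $1,\dots,n$, where $n\ge2$.
Consider a binary Bayesian network $(Y_v)_{v\in V}$ on $T$, with edges directed
away from $r$. Its conditional probabilities form a vector $\theta$ in the cube
$\Theta_T=[0,1]^{|V|+|E|}$. Only $X=(Y_1,\dots,Y_n)$ is observed, and its laws
$p(\theta)$ make up the \emph{general Markov model}. We assume:
\begin{description}
\item[(A1)] The prior $\varphi$ lies between two positive constants on
$\Theta_T$.
\item[(A2)] The vector $\hat p$ is fixed, has positive entries, and equals
$p(\hat\theta)$ for some $\hat\theta\in\Theta_T$.
\end{description}
These are the assumptions of \cite{Zw}, except that $\varphi$ need not be
smooth.

Let $\hat\mu_{ij}$ be the covariances of the leaves under $\hat p$. An edge is
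\emph{isolated} if it lies on no path between leaves $i,j$ with
$\hat\mu_{ij}\ne0$. Deleting the isolated edges gives a forest $\hT$, in which
no inner node of $T$ has degree one. Let $l_s$ count the inner nodes that have
degree $s$ in $\hT$. The inner nodes of degree zero are \emph{degenerate}. All
other nodes, including all leaves, are \emph{nondegenerate}.

A \emph{chain} is a maximal path in $\hT$, with at least one edge, whose
interior nodes have degree two in $\hT$. For a chain $C$, let $h_C$ be its
number of edges, and let $z_C$ be the number of zeros in the $2\times2$ joint
probability table of its two endpoint variables under $\hat\theta$. Put
\[
b=\sum_C z_C\,(h_C-1).
\]
Proposition~\ref{prop:smooth} will show that $b$ does not depend on the choice
of $\hat\theta$. In particular $b=0$ whenever $\hat p$ comes from a point of the
open cube, and also whenever $l_2=0$.

\begin{thm}\label{th:smooth}
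Assume \textup{(A1)} and \textup{(A2)}. If $T$ has no degenerate nodes, then as
$N\to\infty$
\[
\log Z(N)=\hat\ell_N-\frac{|V|+|E|-2l_2+b}{2}\,\log N+O(1).
\]
\end{thm}

The main theorem allows degenerate nodes. It concerns \emph{trivalent} trees,
whose inner nodes all have degree three.

\begin{thm}\label{th:main}
Assume \textup{(A1)} and \textup{(A2)}, and let $T$ be trivalent with $n\ge3$
leaves. If $r$ is degenerate and has no degenerate neighbor, then as
$N\to\infty$
\[
\log Z(N)=\hat\ell_N-\frac{3n+l_2+5l_3+2b-1}{4}\,\log N+O(1).
\]
Otherwise
\[
\log Z(N)=\hat\ell_N-\frac{3n+l_2+5l_3+2b}{4}\,\log N+c\log\log N+O(1),
\]
where $c=0$ for nondegenerate $r$, while for degenerate $r$
\[
c=\begin{cases}
0&\text{if $r$ has three degenerate neighbors,}\\
1&\text{if it has exactly two,}\\
2&\text{if it has exactly one, and both children of that node are degenerate,}\\
4&\text{if it has exactly one, and that node has a nondegenerate child.}
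\end{cases}
\]
\end{thm}

For $b=0$ these are the two main theorems of \cite{Zw}, where $c$ is left
undetermined in the last three cases.\footnote{We refer to the arXiv version of
December 2010. Its introduction words the definition of $l_3$ differently. Ours
is the quantity used in its proof, in Section~7.} They are stated there without
the term $b$, and in that form they are false exactly when $b>0$. This can
happen under (A2).

\begin{exmp}
Take the quartet tree with inner nodes $u$, adjacent to the leaves $1,2$, and
$v$, adjacent to the leaves $3,4$. Let $Y_u=Y_v=Y_3$ be a fair bit, let
$Y_1,Y_2$ be copies of it with independent errors of probability $1/4$, and let
$Y_4$ be an independent fair bit. Then $\hat p$ is positive, $l_2=l_3=1$, and
the chain $u,v,3$ gives $b=2$. The coefficient of $\log N$ is therefore $-11/2$
rather than $-9/2$. The cause is visible in the correlations $\rho$. Every
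$\theta$ with $p(\theta)=\hat p$ has
$\rho_{u3}^2=\rho_{13}\rho_{23}/\rho_{12}=1$, so $Y_u$, $Y_v$ and $Y_3$ agree up
to relabeling. Hence $p^{-1}(\hat p)$ is finite, whereas the argument in
\cite{Zw} takes it to have dimension $2l_2$.
\end{exmp}

The only earlier proof we know of is Zwiernik's. It converts the problem into
the computation of a real log-canonical threshold, using the theory in
\cite{AGV,Lin,Wat}. It then relies on tree cumulants and the description of
fibers in \cite{ZS}, and on the facets of a Newton polytope. Drton, Lin, Weihs
and Zwiernik \cite{DLWZ} treat Gaussian latent trees, also through Newton
polyhedra. We instead estimate the volume of the set where $p(\theta)$ is within
$\e$ of $\hat p$. A covariance inequality (Lemma~\ref{lem:cut}) replaces the
tree cumulants, and an induction on subtrees (Lemma~\ref{lem:branch}) replaces
the polyhedral geometry. Beyond calculus and the Markov property, we use only
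Pinsker's inequality.

Several ideas are borrowed. The link between volumes and Laplace integrals is
standard \cite{AGV,Wat}. The coordinates in Section~\ref{sec:model} and the
forest $\hT$ come from \cite{ZS,Zw}. The decomposition of $T$ and the path
monomials in Section~\ref{sec:reduction} come from \cite{Zw}. Recovering a
hidden node from three leaves is classical \cite{PT,SS}, and we use the formulas
in \cite[Section~1]{ZS}. Lemma~\ref{lem:cut} is a tree version of Newman's
inequality for associated random variables \cite{New}. We prove what we need
from each of these.

Section~\ref{sec:volume} reduces the theorems to a volume estimate.
Section~\ref{sec:model} obtains that estimate for one component of $\hT$.
Section~\ref{sec:reduction} separates these components from the isolated edges,
which are handled in Section~\ref{sec:zero}. Section~\ref{sec:proof} adds up the
exponents.

\section{Marginal likelihood integrals and volumes}\label{sec:volume}

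Throughout, $\|\cdot\|$ is the $\ell^1$ norm, $\e>0$ is small, and
$L=\log(1/\e)$. We write $f\lesssim g$ if $f$ is at most a constant times $g$,
and $f\asymp g$ if also $g\lesssim f$. Constants never depend on $\e$, $N$ or
$\theta$. Define
\[
W_T(\e)=\vol\{\theta\in\Theta_T:\ \|p(\theta)-\hat p\|\le\e\}.
\]

\begin{lem}\label{lem:laplace}
If $W_T(\e)\asymp\e^dL^c$ with $d,c\ge0$, then
\[
\log Z(N)=\hat\ell_N-\tfrac d2\log N+c\log\log N+O(1).
\]
\end{lem}

\begin{proof}
We have $Z(N)e^{-\hat\ell_N}=\int e^{-NK}\varphi\,d\theta$ with
$K=\sum_\alpha\hat p_\alpha\log(\hat p_\alpha/p_\alpha)$. Pinsker's inequality
says that $K\ge\frac12\|p-\hat p\|^2$. For $p$ near $\hat p$, the bound
$\log x\le x-1$ gives
$K\le\sum_\alpha(\hat p_\alpha-p_\alpha)^2/p_\alpha\lesssim\|p-\hat p\|^2$. So,
with $\e=N^{-1/2}$,
\[
W_T(\e)\lesssim Z(N)e^{-\hat\ell_N}
\lesssim\sum_{j\ge1}e^{-(j-1)^2/2}\,W_T(j\e).
\]
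Since $W_T$ is bounded, $W_T(j\e)\lesssim j^d\e^dL^c$ uniformly in $j\ge1$. Both
sides are thus of order $\e^dL^c$.
\end{proof}

\section{General Markov models}\label{sec:model}

\subsection{Means and covariances}

The parameters of the model are $\P(Y_r=1)$ and, for each edge $e=(u,v)$, the
numbers $\theta^{(v)}_{1|a}=\P(Y_v=1\mid Y_u=a)$, $a=0,1$. Put $m_v=\E Y_v$,
$\sigma_v^2=m_v(1-m_v)$ and $\eta_e=\theta^{(v)}_{1|1}-\theta^{(v)}_{1|0}$. Then
\begin{equation}\label{eq:coords}
\theta^{(v)}_{1|0}=m_v-\eta_em_u,\qquad
\theta^{(v)}_{1|1}=m_v+\eta_e(1-m_u).
\end{equation}
This substitution is block triangular with Jacobian one, so we may compute
volumes in the coordinates $(m,\eta)$. A point $(m,\eta)$ belongs to the
parameter space exactly when $m_r$ and all the numbers \eqref{eq:coords} lie in
$[0,1]$.

For any nodes $u,v$ let $\mu_{uv}=\operatorname{Cov}(Y_u,Y_v)$ and
\[
\beta_{uv}=\P(Y_v=1\mid Y_u=1)-\P(Y_v=1\mid Y_u=0)\in[-1,1],
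\]
with $\beta_{uv}=0$ if $\sigma_u=0$. Because $Y_u$ is binary,
$\E(Y_v-m_v\mid Y_u)=\beta_{uv}(Y_u-m_u)$, and so
$\mu_{uv}=\sigma_u^2\beta_{uv}$. Let $P$ be the path from $u$ to $w$, possibly
with $u=w$, and let $\tp P$ be its node nearest to $r$. If the path from $i$ to
$j$ visits $u$ and then $w$, the Markov property gives
\begin{equation}\label{eq:cov}
\mu_{ij}=\beta_{ui}\,\beta_{wj}\,\mu_{uw},\qquad
\mu_{uw}=\sigma^2_{\tp P}\prod_{e\in P}\eta_e .
\end{equation}
In particular $|\mu_{ij}|\le\sigma_v^2$ and $|\mu_{ij}|\le|\eta_e|$ for every
node $v$ and edge $e$ on the path from $i$ to $j$.

A \emph{block} is a component of $\hT$ other than a degenerate node. A block $S$
is a tree, rooted at its node nearest to $r$, whose leaves are leaves of $T$. It
carries its own general Markov model, whose coordinates are the $m_v$ and
$\eta_e$ with $v,e$ in $S$. Let $p_S$ be the law of its leaves, $\hat p_S$ the
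corresponding margin of $\hat p$, and $W_S(\e)$ the volume of
$\{\|p_S-\hat p_S\|\le\e\}$ in $\Theta_S$.

Either $S$ is a single leaf, or each of its nodes and edges lies on a path in
$S$ between leaves $i,j$ with $\hat\mu_{ij}\ne0$. Hence there is a constant
$\kappa\in(0,\frac14]$ such that, whenever $p_S$ is close enough to $\hat p_S$,
\begin{equation}\label{eq:kappa}
\kappa\le m_v\le1-\kappa,\qquad|\eta_e|\ge\kappa,\qquad|\beta_{uv}|\ge\kappa
\qquad\text{for all $u,v,e$ in }S.
\end{equation}
The third bound follows from the first two by \eqref{eq:cov}, after decreasing
$\kappa$. We fix one $\kappa$ that works for all blocks.

\subsection{The case of nonzero covariances}

Let $l_2(S)$ and $b(S)$ be the contributions of the block $S$ to $l_2$ and $b$.

\begin{prop}\label{prop:smooth}
For every block, $W_S(\e)\asymp\e^{\dim\Theta_S-2l_2(S)+b(S)}$.
\end{prop}

\begin{proof}
The case of a single leaf is clear. In the other cases we may assume that $S$ is
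rooted at a leaf. Indeed, moving the root across an edge $e=(u,v)$ while keeping
the law of $Y$ only replaces $\eta_e$ by $\eta_e\sigma_u^2/\sigma_v^2$, and by
\eqref{eq:kappa} this changes volumes by a bounded factor.

Each chain is now a directed path. Let the vector $\xi$ list the mean of the
root and, for each chain from $u$ to $w$, the two probabilities
$\P(Y_w=1\mid Y_u=a)$. Let $\hat\xi$ be its value at $\hat\theta$. Since $p_S$
is a polynomial in $\xi$, we have $\|p_S-\hat p_S\|\lesssim\|\xi-\hat\xi\|$.

We next prove the reverse bound, up to relabeling. For each node $v$ of degree
at least three, fix leaves $i,j,k$ in three different directions from $v$, and
put $D_v=\sigma_v^2\beta_{vi}\beta_{vj}\beta_{vk}\ne0$. By conditioning on
$Y_v$, the third central moment of these leaves is $\mu_{ijk}=(1-2m_v)D_v$. Also
$\mu_{ij}\mu_{ik}\mu_{jk}=\sigma_v^2D_v^2$. Therefore
\[
D_v^2=\mu_{ijk}^2+4\mu_{ij}\mu_{ik}\mu_{jk},\qquad
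1-2m_v=\mu_{ijk}/D_v,\qquad \beta_{vi}=D_v/\mu_{jk}.
\]
The relabeling $Y_v\mapsto1-Y_v$ preserves volume and $p_S$, changes the sign of
$D_v$, and leaves the other $D_u$ alone. At the cost of a bounded factor in the
volume, we may thus assume that each $D_v$ has the same sign as at $\hat\theta$.
Then $m_v,\beta_{vi},\beta_{vj},\beta_{vk}$ are smooth functions of $p_S$ near
$\hat p_S$. For a leaf $v$ the same is true of $m_v$ and $\beta_{vv}=1$. For a
chain from $u$ to $w$, the first identity in \eqref{eq:cov}, applied to suitable
leaves among those fixed, now shows that $\mu_{uw}$ is a smooth function of
$p_S$. Hence so is $\xi$, and $\|\xi-\hat\xi\|\lesssim\|p_S-\hat p_S\|$.

It remains to measure the set where every coordinate of $\xi$ is within $\e$ of
that of $\hat\xi$. In the parameters $\theta$ this is a product set, with a
factor of length $\asymp\e$ for the root and one factor for each chain. For a
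chain $C=(v_0,\dots,v_h)$ put $f_s(a)=\P(Y_{v_h}=1\mid Y_{v_s}=a)$, and let
$I_s$ be the interval with endpoints $f_s(0)$ and $f_s(1)$. Then
\[
f_{s-1}(a)=f_s(0)+\theta^{(v_s)}_{1|a}\,\bigl(f_s(1)-f_s(0)\bigr).
\]
So choosing the parameters on $C$ amounts to choosing nested intervals
$[0,1]=I_h\supseteq\dots\supseteq I_0$ with labeled endpoints. The Jacobian is
$\prod_{s=1}^h|I_s|^2\asymp1$, because $I_0$ is close to its value $\hat I_0$ at
$\hat\theta$, which has positive length. The labels contribute a factor
$2^{h-1}$.

Let $g_s$ and $\hat g$ be the left endpoints of $I_s$ and $\hat I_0$. The only
conditions on the $g_s$ are $0\le g_{h-1}\le\dots\le g_0$ and
$|g_0-\hat g|\le\e$. They define a set of volume $\asymp\e$ if $\hat g>0$, and
$\asymp\e^h$ if $\hat g=0$. The right endpoints behave symmetrically. Exactly
$z_C$ endpoints of $\hat I_0$ lie in $\{0,1\}$, so the chain contributes
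$\e^{2+z_C(h-1)}$. Finally, if $S$ has $s$ edges, then it has $s-l_2(S)$ chains
and $\dim\Theta_S=2s+1$. Multiplying the factors gives the result.
\end{proof}

\section{The reduction step}\label{sec:reduction}

We first show that covariances alone control the dependence between blocks.
Write $i\not\sim j$ if the leaves $i$ and $j$ lie in different blocks.

\begin{lem}\label{lem:cut}
For every $\theta\in\Theta_T$,
$\ \bigl\|p-\bigotimes_Sp_S\bigr\|\le4\sum_{i\not\sim j}|\mu_{ij}|$.
\end{lem}

\begin{proof}
By continuity we may assume that all $\sigma_v>0$. For a node $v$ and a set $A$
of leaves, let $\Delta_v^A$ be the law of $Y_A$ given $Y_v=1$ minus its law
given $Y_v=0$. We claim that
\[
\|\Delta_v^A\|\le2\sum_{i\in A}|\beta_{vi}|.
\]
This is trivial if $A$ is empty or contains $v$. Otherwise split $A$ into the
sets $A_w$ of leaves reached through the different neighbors $w$ of $v$. The
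vectors $Y_{A_w}$ are independent given $Y_v$, and the distance between two
product measures is at most the sum of the distances between their factors. So
\[
\|\Delta_v^A\|\le\sum_w\|\Delta_v^{A_w}\|
=\sum_w|\beta_{vw}|\,\|\Delta_w^{A_w}\|.
\]
As $\beta_{vw}\beta_{wi}=\beta_{vi}$ for $i\in A_w$, the claim follows by
induction on the largest distance from $v$ to a leaf in $A$.

If two sets of leaves $A$ and $B$ lie on opposite sides of an edge with endpoint
$v$, then $Y_A$ and $Y_B$ are independent given $Y_v$. By the claim and
\eqref{eq:cov}, their laws satisfy
\[
\|p_{A\cup B}-p_A\otimes p_B\|=\|\sigma_v^2\,\Delta_v^A\otimes\Delta_v^B\|
\le4\sum_{i\in A,\,j\in B}|\mu_{ij}|.
\]
Delete the isolated edges one at a time, apply this bound to the component being
split, and add the errors.
\end{proof}

If $i\not\sim j$ then $\hat\mu_{ij}=0$. The lemma therefore gives
$\hat p=\bigotimes_S\hat p_S$, and then the upper bound in
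\begin{equation}\label{eq:dist}
\|p-\hat p\|\asymp\max_S\|p_S-\hat p_S\|+\max_{i\not\sim j}|\mu_{ij}|.
\end{equation}
The lower bound holds because margins and covariances are Lipschitz functions of
$p$. (An empty maximum is zero.)

Group the isolated edges into \emph{pieces}, by joining any two that meet at a
degenerate node. A piece $R$ is a tree. Its inner nodes are degenerate and keep
all their edges from $T$. Its leaves, which we call \emph{ends}, are
nondegenerate. We root $R$ at its node nearest to $r$. This root is an end,
unless it is $r$ itself and $r$ is degenerate.

Give each edge of $R$ a variable $x_e\in[0,1]$ and each inner node a variable
$t_v\in[0,1]$, and set $t_v=1$ at the ends. The \emph{weight} of a path $P$
between two distinct ends is
\[
q(P)=t_{\tp P}\prod_{e\in P}x_e .
\]
Let $U_R(\e)$ be the volume of the set where all weights are at most $\e$. Let
$U^*_R(\e)$ be the volume of the part of this set where in addition
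\begin{equation}\label{eq:safe}
t_v\le\tfrac12\ \text{ at inner nodes},\qquad
x_e\le\kappa\ \text{ and }\ t_v\ge\kappa t_u\ \text{ on every edge }e=(u,v).
\end{equation}

\begin{prop}\label{prop:product}
There is a constant $\Lambda\ge1$ such that
\[
\prod_SW_S(\e/\Lambda)\prod_RU_R^*(\e/\Lambda)\ \le\ W_T(\e)\ \lesssim\
\prod_SW_S(\Lambda\e)\prod_RU_R(\Lambda\e),
\]
where $S$ runs over the blocks and $R$ over the pieces.
\end{prop}

\begin{proof}
We only need points where every $p_S$ is close to $\hat p_S$, so
\eqref{eq:kappa} applies. Put $x_e=|\eta_e|$ on isolated edges and
$t_v=\min(m_v,1-m_v)$ at degenerate nodes. By \eqref{eq:cov}, a path $P$ between
ends $u,w$ of a piece has $q(P)\asymp|\mu_{uw}|$. The path between any leaves
$i\not\sim j$ contains such a $P$, and then $|\mu_{ij}|\le|\mu_{uw}|$.
Conversely, given $P$, take leaves $i$ and $j$ in the blocks of $u$ and $w$.
Then $i\not\sim j$ and $|\mu_{ij}|\ge\kappa^2|\mu_{uw}|$. Thus \eqref{eq:dist}
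becomes
\[
\|p-\hat p\|\asymp\max_S\|p_S-\hat p_S\|+\max_Pq(P).
\]
Each coordinate of $(m,\eta)$ is a variable of exactly one block or piece, so
Fubini's theorem gives the upper bound.

For the lower bound, choose the coordinates of each block in the set measured by
$W_S(\e/\Lambda)$. Choose $(t,x)$ for each piece in the set measured by
$U^*_R(\e/\Lambda)$, and put $m_v=t_v$ at its inner nodes and $\eta_e=x_e$ on
its edges. We must check that this point lies in the parameter space, that is,
that the numbers \eqref{eq:coords} lie in $[0,1]$ on each isolated edge $(u,v)$.
By \eqref{eq:kappa} if $v$ is nondegenerate, and by \eqref{eq:safe} otherwise,
we have $\kappa m_u\le m_v\le1-\kappa$. Together with $0\le\eta_e\le\kappa$ this
gives $0\le\theta^{(v)}_{1|0}\le\theta^{(v)}_{1|1}\le1$.
\end{proof}

\section{The case of zero covariances}\label{sec:zero}

\begin{prop}\label{prop:zero}
Let $R$ be a piece with $k$ ends, all of whose inner nodes have degree three.
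Then
\[
U_R(\e)\asymp U^*_R(\e)\asymp
\begin{cases}
\e^{k/2}&\text{if the root of $R$ is an end,}\\
\e&\text{if the root is inner and }k=3,\\
\e^{k/2}L^c&\text{if the root is inner and }k>3,
\end{cases}
\]
with $c$ as in Theorem~\ref{th:main}.
\end{prop}

Since $U_R^*\le U_R$, it is enough to bound $U_R$ from above and $U_R^*$ from
below. Put $\delta=\sqrt\e$.

\subsection{An induction on branches}

The \emph{branch} of an edge $e=(u,v)$ consists of $e$, $v$ and everything below
$v$ in $R$. Let $k_e$ be the number of ends in it. The branch is \emph{short} if
$k_e=1$, that is, if $v$ is an end, and \emph{long} otherwise. Let $M_e\in[0,1]$
be the largest product of edge variables along a path from $u$ to an end of the
branch. Restrict Lebesgue measure on the variables of the branch to the set
where all paths between two of its ends have weight at most $\e$. Let $\nu_e$ be
the image of this measure under $M_e$.

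\begin{lem}\label{lem:branch}
The measure $\nu_e$ has a density $\lesssim\delta^{k_e-1}$. If the branch is
long, then also $\int s^{-1/2}\,d\nu_e(s)\lesssim\delta^{k_e-1/2}$.
\end{lem}

\begin{proof}
For a short branch $\nu_e$ is Lebesgue measure on $[0,1]$. For a long one, label
the two edges leaving $v$ by $1$ and $2$, and write $t=t_v$. The paths with top
$v$ impose the single condition $tM_1M_2\le\e$. Moreover $M_e=x_eH$, where
$H=\max(M_1,M_2)$ and $x_e$ is unconstrained. If $H=s$, the smaller of $M_1,M_2$
is at most $\min(s,\e/(ts))$. By induction, for $\gamma\in\{\frac12,1\}$,
\begin{align*}
J_\gamma:=\int_{tM_1M_2\le\e}H^{-\gamma}\,dt\,d\nu_1\,d\nu_2
&\lesssim\delta^{k_e-2}\int_0^1\!\!\int_0^\infty
s^{-\gamma}\min\Bigl(s,\frac{\e}{ts}\Bigr)\,ds\,dt\\
&\asymp\delta^{k_e-2}\int_0^1\Bigl(\frac\e t\Bigr)^{1-\gamma/2}dt
\ \asymp\ \delta^{k_e-\gamma}.
\end{align*}
For fixed $H$, the product $x_eH$ is uniform on $[0,H]$. So $\nu_e$ has density
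at most $J_1$, and $\int s^{-1/2}\,d\nu_e(s)=2J_{1/2}$.
\end{proof}

\subsection{The upper bounds}

If the root is an end, let $e$ be its edge. Then $k_e=k-1$, and
Lemma~\ref{lem:branch} gives
$U_R(\e)=\nu_e([0,\e])\lesssim\delta^{k-2}\e=\delta^k$.

Now let the root be the inner node $r$. Label its edges $1,2,3$, with short
branches first, and write $t=t_r$. The long branches correspond to the
degenerate neighbors of $r$. The volume $U_R(\e)$ is the measure, under
$dt\,d\nu_1\,d\nu_2\,d\nu_3$, of the set
\begin{equation}\label{eq:root}
tM_1M_2\le\e,\qquad tM_1M_3\le\e,\qquad tM_2M_3\le\e .
\end{equation}
For $0<y\le1$, the volume of $\{s\in[0,1]^j:s_1\cdots s_j\le y\}$ equals
$y\sum_{i=0}^{j-1}\log^i(1/y)/i!$. Hence
\begin{equation}\label{eq:logs}
\vol\{s\in[0,1]^j:\ s_1\cdots s_j\le y\}\lesssim yL^{j-1}
\qquad\text{for all }y\ge\e .
\end{equation}

\smallskip\noindent\emph{No long branch.}
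Let $s$ be the largest of $M_1,M_2,M_3$. For fixed $t$, the set \eqref{eq:root}
has volume at most $3\int_0^\infty\min(s,\e/(ts))^2\,ds=4(\e/t)^{3/2}$. So
$U_R(\e)\lesssim\int_0^1\min\bigl(1,(\e/t)^{3/2}\bigr)\,dt\lesssim\e$.

\smallskip\noindent\emph{Three long branches.}
Multiplying the inequalities \eqref{eq:root} shows that the indicator of this
set is at most $(\e/t)^{3/4}(M_1M_2M_3)^{-1/2}$. Integrating with
Lemma~\ref{lem:branch} gives
$U_R(\e)\lesssim\delta^{3/2}\delta^{k-3/2}=\delta^k$.

\smallskip\noindent\emph{Two long branches.}
The first two inequalities give $tM_1\le\e(M_2M_3)^{-1/2}$. By \eqref{eq:logs}
and Lemma~\ref{lem:branch},
\[
U_R(\e)\lesssim\e L\int(M_2M_3)^{-1/2}\,d\nu_2\,d\nu_3\lesssim\delta^kL .
\]

\smallskip\noindent\emph{One long branch.}
Keeping only the first inequality gives $U_R(\e)\lesssim\e L^2\,\nu_3([0,1])$.
Let $v$ be the inner neighbor of $r$, and label the edges leaving it $4$ and
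$5$. Then $k_4+k_5=k-2$, and $\nu_3([0,1])$ is the measure of
$\{t_vM_4M_5\le\e\}$ under $dt_v\,d\nu_4\,d\nu_5$. By the density bound and
\eqref{eq:logs}, this is $\lesssim\delta^{k-4}\e L^2$, so
$U_R(\e)\lesssim\delta^kL^4$. If the branches $4$ and $5$ are both long, bound
the indicator by $\delta(t_vM_4M_5)^{-1/2}$ instead. This gives
$\nu_3([0,1])\lesssim\delta^{k-2}$ and $U_R(\e)\lesssim\delta^kL^2$.

\subsection{The lower bounds}

In each case we exhibit a set of the required volume on which \eqref{eq:safe}
holds and all weights are at most $\e$. If $k=2$, then $R$ is one edge and we
take $x_e\le\e$. If the root is inner and $k=3$, we take $t_r\le\e$ and all
$x_e\le\kappa$.

Otherwise call an edge \emph{terminal} if it contains an end, and start from the
box
\[
x_e\le\delta\ \text{ on terminal edges},\qquad
x_e\le\kappa\ \text{ on other edges},\qquad
\tfrac14\le t_v\le\tfrac12\ \text{ at inner nodes}.
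\]
Every path between ends has two terminal edges, so its weight is at most $\e$.
The box has volume $\asymp\delta^k$, which settles all cases without a
logarithm. In the remaining cases we change the ranges of a few variables. We
keep the edge labels above and put $\tau=\e^{1/10}$.

\smallskip\noindent\emph{The case $c=1$.}
Take $\tau\le t_r\le\kappa$ and $x_1\le\delta/t_r$. A path through edge $1$ has
top $r$ and one more terminal edge, so its weight is at most $\e$. The volume is
$\asymp\delta^kL$.

\smallskip\noindent\emph{The case $c=2$.}
Take $x_1,x_2\in[\tau,\kappa]$ and $t_r\le\e/(x_1x_2)$. The path through edges
$1$ and $2$ has weight at most $\e$. So does every path from one of these edges
into branch $3$, because $t_rx_1$ and $t_rx_2$ are at most $\e/\tau$, and every
terminal edge of branch $3$ has $x_e\le\tau$. The volume is
$\asymp\e L^2\delta^{k-2}=\delta^kL^2$.

\smallskip\noindent\emph{The case $c=4$.}
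Choose $x_1,x_2,t_r$ as for $c=2$. We may assume that edge $4$ is terminal. Let
$h\in\{1,2\}$ be the number of terminal edges among $4$ and $5$, and take
\[
t_v,\,x_5\in[\tau^2,\tau],\qquad x_4\le\delta^h/(t_vx_5).
\]
Then $x_4,x_5\le\tau$, so paths with top $r$ are bounded as before. A path with
top $v$ has weight at most $\delta^h\delta^{2-h}=\e$, and the other paths are
unaffected. Condition \eqref{eq:safe} holds because $t_r\le\tau^8\le t_v$. The
variables $t_v,x_4,x_5$ now fill a volume $\asymp\delta^hL^2$ in place of
$\delta^h$, so the total is $\asymp\delta^kL^4$.

\smallskip
This proves Proposition~\ref{prop:zero}.\qed

\section{Proof of Theorems \ref{th:smooth} and \ref{th:main}}\label{sec:proof}

Under the hypotheses of either theorem, every degenerate node has degree three
in $T$. So Proposition~\ref{prop:zero} applies to all pieces. A piece with $g$
inner nodes has $k=g+2$ ends and $3g+1$ variables, and
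$k/2=(3g+1)-\frac52g$. The blocks and pieces together have $|V|+|E|$ variables.
Only a piece containing a degenerate $r$ can have an inner root. Hence
Propositions~\ref{prop:smooth}, \ref{prop:product} and~\ref{prop:zero} give
\[
W_T(\e)\asymp\e^dL^c,\qquad d=|V|+|E|-2l_2+b-\tfrac52\,l_0,
\]
with one exception. If $r$ is degenerate and has no degenerate neighbor, its
piece contributes $\e$ rather than $\e^{3/2}$, and
$W_T(\e)\asymp\e^{d-1/2}$.

If there are no degenerate nodes, then $l_0=c=0$, and Lemma~\ref{lem:laplace}
gives Theorem~\ref{th:smooth}. If $T$ is trivalent, then $|V|+|E|=4n-5$ and
$l_0=n-2-l_2-l_3$. Therefore
\[
\frac d2=\frac{3n+l_2+5l_3+2b}{4},
\]
and Lemma~\ref{lem:laplace} gives Theorem~\ref{th:main}.\qed

\end{document}
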